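# Optimal fidelity for distillation of maximally correlated bosonic matter from mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well copies of a pure bosonic state can be distilled from copies of an arbitrary mixed state by number-conserving incoherent operations on Fock space. For all states with finite particle number variance, and for every rate except one threshold value, we give the limit of the optimal fidelity as a single-letter formula. Above the threshold, which is a ratio of entropies of coherence, the limit is zero. Below it, the limit is an explicit minimum over a one-parameter family of quantum Fisher informations. This minimum is also the optimal fidelity of general phase-covariant channels, so it extends the known vanishing-error law for distillation of U(1) asymmetry to every error and to infinite dimensions. As an application, we obtain the exact distillation rates of maximally correlated states of definite and indefinite particle number. A state of maximal bosonic coherence yields the latter at a rate strictly greater than one if Fock states can be appended, and at rate exactly one if only vacuum can be appended.

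## 1 Introduction

Correlations between bosonic modes are usually prepared by number-conserving operations, from states that are neither pure nor of definite particle number. Volkoff [1] proposed quantum coherence resource theories on Fock space (QCRTF) for this situation. In the basic version, QCRTF$^{(A)}$, mixtures of Fock states are free, and the free channels are incoherent operations [2] that conserve particle number. Ref. [1] computes rates for converting pure two-mode states into maximally correlated states. Its principal result is a rate that tends to 1 with the mean particle number $N$, for converting the most coherent state $\Phi_N$ into a uniform superposition of maximally correlated states. Mixed inputs and nonzero errors are not treated there.

Each of the two restrictions has a well-developed theory. Under incoherent operations, the distillation rate is the relative entropy of coherence [3], and a strong converse holds [4]. Under phase-covariant operations, pure states are converted at the ratio of their number variances [5]. Yamaguchi and Tajima [6] recently found the covariant conversion rate between arbitrary mixed states, for any compact Lie group. For entanglement of pure states under a superselection rule, an entropy and a variance act as separate resources [7]. Mitsuhashi and Tajima [8] have shown that combining a symmetry with pure-state entanglement, or with athermality, gives the minimum of the two individual rates.

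The formulas of Refs. [6, 8] concern finite-dimensional systems and vanishing error. The second condition is severe, because it forces the covariant distillation rate of every full-rank state to be zero [9]. For such noisy inputs, sharp results are known when a single output copy is required, for displaced thermal states [10] and for qubits [11]. Optimal fidelities at a positive rate are known for cloning of pure equatorial qubits [12] and for the different task of mixed-state cloning [13]. To our knowledge, the optimal fidelity of distillation at a positive rate has not been determined for general mixed inputs, even in finite dimensions and with covariance as the only restriction.

In the present work we determine this fidelity, both for covariant channels and for the free channels of QCRTF$^{(A)}$. Section 2 gives an overview, and Section 3 fixes the operations and quantifiers. Section 4 states the results and applies them to maximally correlated states. The proofs are in the appendices.

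We work in the symmetrized Fock space $\mathcal F_M$ of $M<\infty$ modes. Fock states are written $|x\rangle$, with $x\in\mathbb Z_{\ge0}^M$ and particle number $|x|$. Tensor products of bosonic systems refer to modes, so $\rho^{\otimes n}$ is the state on $\mathcal F_{nM}$ that Ref. [1] calls $n$ bosonic copies of $\rho$. The total number operator of the modes under discussion is $\hat N$, and $Q_k$ projects onto its eigenvalue $k$. We set $U_\theta=e^{-i\theta\hat N}$ and $\rho_\theta=U_\theta\rho U_\theta^*$, where the asterisk is the adjoint. Logarithms are in base 2. Throughout, the input $\rho$ is any state on $\mathcal F_M$, and the target $\phi\in\mathcal F_{M'}$ is any pure state other than a Fock state. Both are assumed to have a finite second moment of $\hat N$.

## 2 Summary and organization

A bosonic state carries two kinds of coherence. Superposition of Fock states is measured by an entropy and is needed in an amount proportional to $n$. Superposition of particle numbers carries information about the phase $\theta$ on the scale $n^{-1/2}$. Proposition 1 shows that the first kind sets a sharp threshold on the rate, while the second kind determines the fidelity below that threshold.

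The covariant fidelity is computed by using two quadrature couplings to transfer a pair of collective observables to one auxiliary mode (Appendix A). Applied to the input, this transfer gives an optimal protocol (Appendix B). Applied to the conserved particle number and a purifying system, it reduces the analysis of an arbitrary covariant channel to an inequality for one mode (Appendix C). We then show that incoherent operations can simulate any covariant channel whose output space is small enough (Appendices D and E).

Several ingredients are borrowed. Gaussian limits are the basis of quantum local asymptotic normality [14, 6], and the two couplings are familiar from light–matter interfaces [15]. Estimating the phase on a small fraction of the copies is used in Ref. [16]. The variational formula in Appendix C extends the purification formula for the Fisher information used in Ref. [17]. The simulation combines the link between coherence distillation and privacy amplification [18] with the implementation of a channel by a maximally coherent state [19]. The strategy of extracting one resource without disturbing the group parameter appears, with a different construction, in Ref. [8].

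## 3 Quantum coherence in bosonic Fock space

### 3.1 Free operations of QCRTF$^{(A)}$

An operator is *incoherent* if it maps each Fock state to a multiple of a Fock state. It is *homogeneous of degree* $j$ if it maps the $k$-particle sector into the $(k+j)$-particle sector for every $k$. The free channels of Ref. [1] are composed of three kinds of steps:

1. appending modes in a Fock state;
2. applying a channel in $\mathcal E^A_M=\oplus_N\mathcal E_M^{(N)}$;
3. discarding modes.

We read the direct sum as a direct sum of Kraus operators, so the Kraus operators in step 2 are incoherent and commute with $\hat N$. (If it meant that $\hat N$ is measured first, no superposition of particle numbers could be produced.)

A channel is then free if and only if it has incoherent, homogeneous Kraus operators $K_\beta$ whose degrees $j_\beta$ are bounded above. Each step has this form, and the form is preserved by composition. Conversely, suppose $j_\beta\le j_0$ for an integer $j_0\ge0$. Append the output modes in vacuum and one reservoir mode with $j_0$ particles. Apply the Kraus operators
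$$|x\rangle|{\rm VAC}\rangle|j_0\rangle\mapsto|{\rm VAC}\rangle\otimes K_\beta|x\rangle\otimes|j_0-j_\beta\rangle ,$$
together with the projection onto the remaining Fock states, and discard everything except the output. We call a free channel *reservoir-free* if only vacuum is appended, or equivalently if all $j_\beta\le0$.

A channel $\Lambda$ is *covariant* if $\Lambda(\sigma_\theta)=\Lambda(\sigma)_\theta$ for all $\sigma$ and $\theta$. This holds if and only if it has homogeneous Kraus operators: averaging over $\theta$ replaces any Kraus operator $K$ by its components $\sum_kQ_{k+j}KQ_k$. In particular, free channels are covariant.

For a rate $R>0$, put $m=\lfloor nR\rfloor$ and
$$F_n(R)=\sup_{\Lambda\ {\rm free}}\ \langle\phi^{\otimes m}|\Lambda(\rho^{\otimes n})|\phi^{\otimes m}\rangle . \tag{1}$$
We write $F_n^{\rm cov}(R)$ and $F_n^{0}(R)$ for the suprema over covariant and reservoir-free channels, respectively.

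### 3.2 Coherence quantifiers and physical considerations

Let $\mathcal N(\rho)={\rm tr}\,\rho\hat N$, and let $V(\phi)$ be the variance of $\hat N$ in $\phi$. The entropy of coherence is
$$C^A(\rho)=H(\rho_{\rm diag})-H(\rho),$$
where $H$ is the von Neumann entropy and $\rho_{\rm diag}$ is the diagonal of $\rho$ in the Fock basis. Both entropies are finite because $\mathcal N(\rho)<\infty$.

Let $\{e_i\}$ be an eigenbasis of $\rho$, including its kernel, with eigenvalues $\lambda_i$. The elements $N_{ij}=\langle e_i|\hat N|e_j\rangle$ are defined whenever $\lambda_i+\lambda_j>0$, and all other pairs are omitted from sums. For $\lambda_i>\lambda_j$ put
$$\mu_{ij}=(\lambda_i-\lambda_j)|N_{ij}|^2,\qquad \tau_{ij}=\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\in(0,1].$$
Note that $\sum\mu_{ij}\le{\rm tr}\,\rho\hat N^2$. For $0\le s<1$ and $s_\pm=(1\pm s)/2$, define
$$J_s(\rho)=\sum_{\lambda_i>\lambda_j}\frac{\mu_{ij}\tau_{ij}}{1-s^2\tau_{ij}^2}=\frac14\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2|N_{ij}|^2}{s_+\lambda_i+s_-\lambda_j}. \tag{2}$$
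The quantities $4J_s$ are the Fisher informations used in Ref. [6]. They increase from the usual quantum Fisher information at $s=0$ to the purity of coherence $P(\rho)\le\infty$ of Ref. [9] as $s\to1$. Termwise inspection shows that $(1-s^2)J_s$ is nonincreasing, with
$$\lim_{s\to1}(1-s^2)J_s(\rho)=V_*(\rho):={\rm tr}\,\rho\hat N(1-\Pi_\rho)\hat N, \tag{3}$$
where $\Pi_\rho$ projects onto the support of $\rho$. For a pure state, $J_s=V/(1-s^2)$ and $V_*=V$.

Finally, let $d(\rho)$ be the greatest common divisor of the integers $|x|-|y|$ for which $\langle x|\rho|y\rangle\ne0$. Then $\rho_\theta=\rho$ exactly when $d(\rho)\theta\in2\pi\mathbb Z$. If $d(\rho)\ne0$, then $J_s(\rho)>0$, and we put
$$\nu=\frac{d(\rho)}{\gcd(d(\rho),d(\phi))}.$$
This is the number of distinct states $\phi_\theta$ that are compatible with the same input $\rho$.

## 4 Maximally correlated state distillation

For $d(\rho)\neq0$, define
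$$f(R)=\frac1\nu\,\inf_{0\le s<1}\ \frac{2}{s+\sqrt{1+R\,V(\phi)/J_s(\rho)}}. \tag{4}$$
For $d(\rho)=0$, set $f(R)=1$ if $V(\phi)=0$ and $f(R)=0$ otherwise.

**Proposition 1.** *Let $R>0$. As $n\to\infty$, the following hold.*

*(i) $F_n^{\rm cov}(R)\to f(R)$.*

*(ii) $F_n(R)\to f(R)$ if $R\,C^A(\phi)<C^A(\rho)$, and $F_n(R)\to0$ if $R\,C^A(\phi)>C^A(\rho)$.*

*(iii) Statement (ii) also holds for $F_n^0(R)$ if $R\,\mathcal N(\phi)<\mathcal N(\rho)$. If $R\,\mathcal N(\phi)>\mathcal N(\rho)$, then $F_n^0(R)\to0$.*

Part (i) is proved in Appendices B and C. Parts (ii) and (iii) are derived in Appendix E from part (i) and the following statement, which is proved in Appendix D.

**Proposition 2.** *Let $\Lambda_n$ be covariant channels on $\mathcal F_{nM}$ whose outputs lie in the span of $D_n$ Fock states, where $\limsup_n n^{-1}\log D_n<C^A(\rho)$. Then there are free channels $\Lambda_n'$ such that*
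$$\|\Lambda'_n(\rho^{\otimes n})-\Lambda_n(\rho^{\otimes n})\|_1\to0 .$$
*If the Kraus operators of $\Lambda_n$ have degrees at most $0$, then $\Lambda'_n$ is reservoir-free.*

For $0\le\epsilon<1$, let $R_\epsilon$ be the supremum of the rates with $\liminf_nF_n(R)\ge1-\epsilon$. Suppose that $\nu=1$ and $V(\phi)>0$. Solving $f(R)\geq1-\epsilon$ for $R$ gives the full trade-off between rate and error:
$$R_\epsilon=\min\left\{\frac{C^A(\rho)}{C^A(\phi)},\ \inf_{0\le s<1}\left[\Big(\frac{2}{1-\epsilon}-s\Big)^2-1\right]\frac{J_s(\rho)}{V(\phi)}\right\}. \tag{5}$$
For $\epsilon=0$ the bracket equals $(1-s^2)(3-s)/(1+s)$, so (3) gives
$$R_0=\min\left\{\frac{C^A(\rho)}{C^A(\phi)},\ \frac{V_*(\rho)}{V(\phi)}\right\}. \tag{6}$$
For reservoir-free channels, $\mathcal N(\rho)/\mathcal N(\phi)$ is added to both minima.

Three special cases with $\nu=1$ connect (4) to earlier work.

- The condition $f(R)=1$ is $R\,V(\phi)\le V_*(\rho)$. In finite dimensions this is the U(1) distillation law of Ref. [6].
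- For pure $\rho$ and $x=RV(\phi)/V(\rho)>1$, the infimum is at $s=x^{-1/2}$ and $f=2\sqrt x/(1+x)$. This is the asymptotic fidelity of equatorial cloning [12].
- If $P(\rho)<\infty$, the optimal $s$ tends to 1 as $R\to0$, so $1-f(R)=RV(\phi)/P(\rho)+o(R)$. The coefficient found for a single output copy in the models of Refs. [10, 11] therefore governs small linear rates for all such states.

### 4.1 Number-conserving correlation distillation

The maximally correlated state of $N\geq1$ particles is
$$|{\rm MC}_N\rangle=\frac1{\sqrt{N+1}}\sum_{r=0}^N|N-r,r\rangle .$$
It has $V=0$, so $f\equiv1$. Proposition 1 gives, for every input and every $0\le\epsilon<1$,
$$R_\epsilon(\rho\to{\rm MC}_N)=\frac{C^A(\rho)}{\log(N+1)}. \tag{7}$$
For pure inputs with $N$ particles this is the rate of Ref. [1]. In general, (7) shows that coherence between particle number sectors can be converted entirely into correlations within one sector, although every operation conserves particle number.

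### 4.2 Non-number-conserving correlation distillation

The target and the maximally coherent input of Ref. [1] are
$$|\widetilde{\rm MC}_N\rangle=\frac1{\sqrt{2N+1}}\sum_{k=0}^{2N}|{\rm MC}_k\rangle,\qquad |\Phi_N\rangle=\frac{2}{N+2}\sum_{x\in\mathbb Z_{\ge0}^2}\Big(\frac N{N+2}\Big)^{|x|/2}|x\rangle .$$
Both have mean particle number $N$ and $d=1$. The particle number of the first is uniform on $\{0,\dots,2N\}$. The occupations of the second are independent geometric variables of mean $N/2$. Hence
$$V(\widetilde{\rm MC}_N)=\frac{N(N+1)}3,\qquad C^A(\widetilde{\rm MC}_N)=\log(2N+1)+\frac{\log(2N+1)!}{2N+1},$$
$$V(\Phi_N)=\frac{N(N+2)}2,\qquad C^A(\Phi_N)=(N+2)\log\frac{N+2}2-N\log\frac N2 .$$
The geometric law uniquely maximizes entropy at fixed mean, so $C^A(\Phi_N)>C^A(\widetilde{\rm MC}_N)$. By (6), for every $N\ge1$,
$$R_0(\Phi_N\to\widetilde{\rm MC}_N)=\min\left\{\frac{C^A(\Phi_N)}{C^A(\widetilde{\rm MC}_N)},\ \frac{3(N+2)}{2(N+1)}\right\}>1 . \tag{8}$$
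Stirling's formula gives $R_0=1+(3\log e-4+o(1))/(2\log N)$ as $N\to\infty$. Without a reservoir, the optimal rate is exactly 1 for every $N$, and not only in the limit.

Ref. [1] assigns to a pure input the rate $C^A/\log[(2N+1)(N+1)]$, obtained by relabeling typical Fock states. Such a relabeling is in general not homogeneous. It also produces a flat superposition, whereas the amplitudes of $\widetilde{\rm MC}_N$ depend on the sector. The distinction can be large. A balanced two-mode coherent state of mean particle number $N$ has $C^A=\log N+O(1)$, so that expression tends to $1/2$. However, its variance is $N$, and (6) shows that the optimal rate is $3/(N+1)$ for large $N$.

As a mixed example, take a thermal mode with occupation $\bar n>0$, displaced by $\alpha\ne0$. It has full rank, so $R_0=0$ for the target $\widetilde{\rm MC}_N$. In the displaced number basis, $\hat N$ connects only neighboring levels. Therefore $J_s=|\alpha|^2\tau/(1-s^2\tau^2)$ with $\tau=1/(2\bar n+1)$. Putting $x=RN(N+1)/(3|\alpha|^2\tau)$ and optimizing (4) gives
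$$f(R)=\begin{cases}\dfrac{2}{1+\sqrt{1+x(1-\tau^2)}}, & x\tau^2(1+x\tau^2)\le1+x,\\[3mm] \dfrac{2\tau\sqrt x}{\sqrt{(1+x)(1+x\tau^2)}}, & \text{otherwise.}\end{cases} \tag{9}$$
Thus $R_\epsilon>0$ for every $\epsilon>0$. The second branch comes from an interior value of $s$, so neither the usual Fisher information nor the purity of coherence determines the fidelity there.

## 5 Conclusion

We have determined the asymptotically optimal fidelity for distilling any pure state from any mixed state in QCRTF$^{(A)}$, assuming only finite number variances. The entropy of coherence gives a sharp threshold, as does the mean particle number when no reservoir is available. Below the thresholds, incoherent operations perform as well as arbitrary covariant channels, and their common fidelity is (4). We have not treated rates exactly at the thresholds, mixed targets, or protocols restricted to local operations on pairs of modes. Extending (4) to non-Abelian symmetries is also a natural problem.

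## Appendix A. Gaussian limit of collective observables

Consider an auxiliary mode with $[\hat q,\hat p]=i$. For $a,b>0$ with $ab\ge1/4$, let $\gamma(a,b)$ be the centered Gaussian state with uncorrelated quadratures of variances $a$ and $b$. The overlap and the operator norm are standard [20]:
$$ {\rm tr}\,\gamma(a,b)\gamma(a',b')=\frac1{\sqrt{(a+a')(b+b')}},\qquad \|\gamma(a,b)\|=\frac1{\sqrt{ab}+1/2}. \tag{10}$$
For $a'>a$ and $b'>b$ we also have
$$ {\rm tr}\,\gamma(a,b)\gamma(a',b')^{-1}=\frac{a'b'-1/4}{\sqrt{(a'-a)(b'-b)}}. \tag{11}$$
To check (11), squeeze both states so that $a'=b'$. Then $\gamma(a',a')=(1-z)z^{\hat n}$, where $\hat n$ is the occupation number and $z=(a'-\frac12)/(a'+\frac12)$. By (10), for $0\le t<1$,
$${\rm tr}\,\gamma(a,b)\,t^{\hat n}=\prod_{c=a,b}\big[c+\tfrac12-t(c-\tfrac12)\big]^{-1/2}.$$
Since $ab\ge1/4$, the radius of convergence of this power series is set by $\max(a,b)<a'$, and it exceeds $1/z$. Evaluating at $t=1/z$ gives (11).

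**Lemma 1.** *Let $\sigma$ be a state. Let $X$ and $Y$ be self-adjoint, with $X$ bounded, and suppose that in the state $\sigma$*
$$\langle X\rangle=\langle Y\rangle=0,\quad\langle X^2\rangle=a_0,\quad\langle Y^2\rangle=b_0<\infty,\quad\langle XY\rangle=i\kappa/2,\quad\kappa\in\mathbb R .$$
*Let $X_n$ and $Y_n$ be their sums over $n$ copies, divided by $\sqrt n$. For $\eta>0$, apply*
$$T_n=e^{iY_n\hat q}\,e^{-iX_n\hat p} \tag{12}$$
*to $\sigma^{\otimes n}\otimes\gamma(\eta,1/(4\eta))$. Then the state of the auxiliary mode converges in trace norm to*
$$\gamma\Big(a_0+\eta,\ b_0+\frac{(1-\kappa)^2}{4\eta}\Big).$$
*Suppose that $Y$ is also bounded, and that $\sigma$ is replaced by states $\sigma+n^{-1/2}\dot\sigma+o(n^{-1/2})$, with the error measured in trace norm. Then the limit is displaced by $({\rm tr}\,\dot\sigma X,\ {\rm tr}\,\dot\sigma Y)$.*

*Proof.* Let $\psi$ be the real momentum wavefunction of the initial auxiliary state. The final expectation of $e^{i(\alpha\hat q+\beta\hat p)}$ is
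$$\int dp\ \psi(p+\tfrac\alpha2)\,\psi(p-\tfrac\alpha2)\,e^{i\beta p}\,\big\langle e^{i(\alpha/2+p)X_n}e^{i\beta Y_n}e^{i(\alpha/2-p)X_n}\big\rangle .$$
The last factor is the $n$th power of a single-copy expectation, which equals
$$1-\frac1n\Big(\frac{\alpha^2a_0}2+\frac{\beta^2b_0}2+i\kappa\beta p\Big)+o(1/n).$$
To obtain this expansion, expand the two outer exponentials in norm. For the middle one, take a purification $\Omega$ of $\sigma$, which lies in the domain of $Y$. As $t\to0$, use strong continuity of $e^{itY}$ together with
$$e^{itY}\Omega=\Omega+itY\Omega+o(t),\qquad\langle e^{itY}\rangle=1-t^2b_0/2+o(t^2).$$
In the perturbed case, the expansion acquires the additional term $(i/n)\,{\rm tr}\,\dot\sigma(\alpha X+\beta Y)$.

By dominated convergence, the characteristic functions converge pointwise to that of the stated Gaussian state. Pointwise convergence of characteristic functions to that of a density operator implies convergence in trace norm [21]. ∎

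## Appendix B. Proof of Proposition 1(i): lower bound

We first dispose of two degenerate cases. If $V(\phi)=0$, preparing $\phi^{\otimes m}$ is covariant, and $F_n^{\rm cov}=1=f$. If $d(\rho)=0$ and $V(\phi)>0$, every output commutes with $\hat N$. The fidelity is then at most $\max_k\|Q_k\phi^{\otimes m}\|^2$, which tends to 0 by the central limit theorem.

In the rest of Appendices B and C we assume $d:=d(\rho)\neq0$ and $V(\phi)>0$. For $w>0$ put
$$r=r(s)=\sqrt{1+w/J_s},\qquad f_0(w)=\inf_{0\le s<1}\frac2{s+r(s)},$$
so that $f(R)=f_0(RV(\phi))/\nu$.

**Step 1: transfer to one mode.** Fix $s\in(0,1)$. With sums over pairs $\lambda_i>\lambda_j$, define
$$X=\sum\xi_{ij}\big(iN_{ij}|e_i\rangle\langle e_j|+{\rm h.c.}\big),\qquad Y=\sum\zeta_{ij}\big(N_{ij}|e_i\rangle\langle e_j|+{\rm h.c.}\big),$$
$$\xi_{ij}=\frac{\sqrt{w/2}}{J_s}\,\frac{\tau_{ij}}{1-s^2\tau_{ij}^2},\qquad\zeta_{ij}=\frac{s\tau_{ij}}r\,\xi_{ij}.$$
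These operators are truncated below. Since $\hat N\sqrt\rho$ is Hilbert–Schmidt, $\rho_\theta$ is differentiable in trace norm. Its derivative $\dot\rho$ at $\theta=0$ has entries $i(\lambda_i-\lambda_j)N_{ij}$. Both $X$ and $Y$ have mean zero, and
$${\rm tr}\,\dot\rho X=2\sum\mu\xi=\sqrt{2w},\qquad{\rm tr}\,\dot\rho Y=0,\qquad\langle XY\rangle=i\sum\mu\xi\zeta,$$
$$a_0=\sum\mu\xi^2/\tau,\qquad b_0=\sum\mu\zeta^2/\tau .$$
Using $\partial_sJ_s=2s\sum\mu\tau^3/(1-s^2\tau^2)^2$, these sums evaluate to
$$\kappa=\frac{w\,\partial_sJ_s}{2rJ_s^2},\qquad 2a_0+1=r(r+s\kappa),\qquad 2b_0+1=\frac{r+s\kappa}r. \tag{13}$$

All the series converge absolutely. We may therefore keep finitely many pairs and rescale $X$ to restore ${\rm tr}\,\dot\rho X=\sqrt{2w}$. This makes $X$ and $Y$ bounded, and changes $a_0,b_0,\kappa$ by arbitrarily small amounts.

Let $c_t=e^{-i\sqrt{2w}\,t\hat p}|0\rangle$ be a coherent state of the auxiliary mode. Apply Lemma 1 to $\rho_{t_n/\sqrt n}$, where $t_n\to t$. By (10), the fidelity of the auxiliary mode with $c_t$ tends to
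$$\Big[\big(a_0+\eta+\tfrac12\big)\big(b_0+\tfrac{(1-\kappa)^2}{4\eta}+\tfrac12\big)\Big]^{-1/2}.$$
The convergence is uniform for bounded $t$, since the sequence $t_n\to t$ was arbitrary. For the values (13), the supremum of this expression over $\eta$ is
$$\Big[\sqrt{(a_0+\tfrac12)(b_0+\tfrac12)}+\tfrac12|1-\kappa|\Big]^{-1}=\frac2{r+s\kappa+|1-\kappa|}. \tag{14}$$

The function $\kappa(s)$ is continuous and nonnegative, with $\kappa(0)=0$. If $\kappa(s)=1$ for some $s$, then (14) equals $2/(r+s)\ge f_0(w)$ at that $s$. Otherwise $\kappa<1$ throughout. Then (14) is at least $2/(r+1)$, whose limit as $s\to1$ is at least $f_0(w)$. In either case, for each $\delta>0$ we can choose $s$, the truncation and $\eta$ so that the limiting fidelity is at least $f_0(w)-\delta$.

**Step 2: encoding in the target.** Suppose that $mV(\phi)/n\to w$, and put
$$v_t=e^{-it(\hat N-m\mathcal N(\phi))/\sqrt n}\phi^{\otimes m}.$$
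The central limit theorem gives
$$\langle v_t|v_{t'}\rangle\to e^{-w(t-t')^2/2}=\langle c_t|c_{t'}\rangle .$$
On a finite grid of values of $t$, the vectors $c_t$ are linearly independent. The linear map $c_t\mapsto v_t$ on their span therefore has norm tending to 1. Normalize it and extend it by zero. This gives contractions $W_n$ with $\langle v_t|W_nc_t\rangle\to1$, and hence $\|W_n^*v_t-c_t\|\to0$ on the grid.

Both families of vectors are Lipschitz in $t$, uniformly in $n$. If the grid is refined and enlarged sufficiently slowly, the convergence is therefore uniform for bounded $t$. Complete $W_n(\cdot)W_n^*$ to a channel and compose it with Step 1. We obtain channels $\Gamma_n$ such that, for every $t_0$,
$$\liminf_n\inf_{|t|\le t_0}\langle v_t|\Gamma_n(\rho_{t/\sqrt n}^{\otimes n})|v_t\rangle\ge f_0(w)-\delta . \tag{15}$$

**Step 3: covariance.** Let the input be $\rho_\theta^{\otimes n}$ with $\theta$ unknown, and fix $0<\varepsilon<1$. Choose finitely many nonzero entries $\langle x_l|\rho|y_l\rangle$ whose gaps $g_l=|x_l|-|y_l|$ have $d$ as an integer linear combination. The corresponding entries of $\rho_\theta$ are multiplied by $e^{-ig_l\theta}$.

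Use $\lceil\varepsilon n\rceil$ copies to estimate the real and imaginary parts of these entries by sample means. By Chebyshev's inequality, this yields a unimodular estimate of $e^{-id\theta}$ whose error is $O(n^{-1/2})$ in probability, uniformly in $\theta$. Choose $\hat\theta$ uniformly among the $d$ angles that match the estimate. If $n'$ is the number of remaining copies, then
$$\theta-\hat\theta=\frac{2\pi j}d+\frac t{\sqrt{n'}}\pmod{2\pi}.$$
Here $t$ is bounded in probability, uniformly in $\theta$, and $j$ is uniform modulo $d$ and independent of $t$.

Apply $U_{-\hat\theta}$ to the remaining copies, then $\Gamma_{n'}$ with $w=RV(\phi)/(1-\varepsilon)$, and then $U_{\hat\theta}$. The input to $\Gamma_{n'}$ does not depend on $j$. With probability $1/\nu$, the shift $2\pi j/d$ also leaves the state $\phi$ invariant. By (15), the fidelity with $\phi_\theta^{\otimes m}$ is at least $(f_0(w)-\delta)/\nu-o(1)$, uniformly in $\theta$.

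Averaging the whole channel over phase shifts makes it covariant and preserves this bound. Since $f_0(w)\ge\sqrt{1-\varepsilon}\,f_0(RV(\phi))$, letting $\delta,\varepsilon\to0$ gives $\liminf_nF_n^{\rm cov}(R)\ge f(R)$. ∎

## Appendix C. Proof of Proposition 1(i): upper bound

Fix $0<s<1$ and put $w=RV(\phi)$.

**Lemma 2.** *Let $a,b>0$ with $ab\ge1/4$. Put $I=b-s^2/(4a)>0$ and $r=\sqrt{1+w(1-s^2)/I}$. Then there are $a'>a$ and $b'>b$ such that*
$${\rm tr}\big[\gamma(a,b)\gamma(a',b')^{-1}\big]\ \|\gamma(a',b'+w)\|\le\frac2{s+r}.$$

*Proof.* Set
$$u=\frac{s^2(r^2-1)}{4a(I+w)},\qquad a'=\frac au,\qquad b'=I+\frac{s^2}{4au}.$$
Since $4aI\ge1-s^2$, we have $0<u\le s^2w/(I+w)<1$. Hence $a'>a$ and $b'>b$. Using $I/(I+w)=(1-s^2)/(r^2-s^2)$, we find
$$\sqrt{(a'-a)(b'-b)}=\frac{s(1-u)}{2u},\qquad\sqrt{a'(b'+w)}=\frac{rs}{2u},$$
$$4u^2a'b'=c:=s^2+\frac{s^2(r^2-1)(1-s^2)}{r^2-s^2}.$$
By (10) and (11), the product in the lemma equals
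$$\frac{c-u^2}{s(1-u)(rs+u)}.$$
The claim follows from the identity
$$2s(1-u)(rs+u)-(r+s)(c-u^2)=\frac{[(r-s)u-s(rs-1)]^2}{r-s}\ge0 .\qquad∎$$

**Step 1: observables on a purification.** Since $\rho$ commutes with $U_{2\pi/d}$, we can choose each $e_i$ to have a definite particle number modulo $d$. Let
$$\Omega=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i,$$
and call the second factor $E$. For a matrix $Z$ with finitely many nonzero entries, let $S=\hat N\otimes1-1\otimes Z^T$. Then
$$s_+\|S\Omega\|^2+s_-\|S^*\Omega\|^2=\sum_{i,j}\Big(s_+\big|N_{ij}\sqrt{\lambda_j}-\sqrt{\lambda_i}Z_{ij}\big|^2+s_-\big|N_{ij}\sqrt{\lambda_i}-\sqrt{\lambda_j}Z_{ij}\big|^2\Big). \tag{16}$$
The minimum of the $(i,j)$ term over $Z_{ij}$ is
$$\frac{s_+s_-(\lambda_i-\lambda_j)^2|N_{ij}|^2}{s_+\lambda_i+s_-\lambda_j}.$$
By (2), these minima sum to $(1-s^2)J_s$. The series (16) converges at $Z=0$. For any $\delta>0$, optimizing finitely many entries therefore makes (16) at most $(1-s^2)J_s+\delta$.

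Write $S=Y+iX_0$, where $Y=\hat N-L$ and $L,X_0$ are bounded self-adjoint operators on $E$. Then (16) equals
$$\langle Y^2\rangle+\langle X_0^2\rangle+s\kappa_0,\qquad\kappa_0=2\,{\rm Im}\langle X_0Y\rangle .$$
Subtract the means of $X_0$ and $Y$, and then subtract from $Y$ the real multiple of $X_0$ that makes ${\rm Re}\langle X_0Y\rangle=0$. These changes preserve $\kappa_0$ and the form of $Y$, and they do not increase the expression. There are now two cases.

- If $\kappa_0\ne0$, take $X=X_0/\kappa_0$, so that $\kappa=1$. Since $a_0\kappa_0^2+s\kappa_0\ge-s^2/(4a_0)$, we get $b_0-s^2/(4a_0)\le(1-s^2)J_s+\delta$. Choose $\eta$ small.
- If $\kappa_0=0$, take $X=0$. Then $b_0\le(1-s^2)J_s+\delta$. Choose $\eta$ large.

In both cases, Lemma 1 applied to $\Omega$ gives auxiliary states $\gamma_n\to\gamma=\gamma(a,b)$ with
$$b-\frac{s^2}{4a}\le(1-s^2)J_s+2\delta . \tag{17}$$

**Step 2: an arbitrary covariant channel.** Let $\Lambda$ have homogeneous Kraus operators $K_\beta$ of degrees $j_\beta$. Define the isometry $W=\sum_\beta K_\beta\otimes|\beta\rangle_G$, and put $\hat N_G|\beta\rangle=-j_\beta|\beta\rangle$. Then
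$$W\hat N=(\hat N_{\rm out}+\hat N_G)W. \tag{18}$$
Let $\Psi=W\Omega^{\otimes n}$. The fidelity of $\Lambda$ is $|\langle\phi^{\otimes m}\otimes\chi|\Psi\rangle|^2$ for some unit vector $\chi$ on $GE^n$.

Let $\hat N_E$ be the sum, over the copies of $E$, of the residues modulo $d$ of the vectors $e_i$. The vector $\Psi$ lies in the subspace where
$$\hat N_{\rm out}+\hat N_G-\hat N_E\equiv0\pmod d .$$
Projecting $\phi^{\otimes m}\otimes\chi$ onto this subspace shows that the fidelity equals $|\langle\Xi|\Psi\rangle|^2$, where
$$\Xi=\sum_{l\in\mathbb Z_d}\phi_l\otimes\chi_l,\qquad\sum_l\|\chi_l\|^2=1 .$$
Here $\phi_l$ is the component of $\phi^{\otimes m}$ with $\hat N_{\rm out}\equiv l$, and $\chi_l$ is the component of $\chi$ with $\hat N_G-\hat N_E\equiv-l$.

Now apply the couplings (12) to each of $\Psi$ and $\Xi$, with $\hat N$ replaced by $\hat N_{\rm out}+\hat N_G$ in $Y_n$. Keep only the auxiliary mode. By (18), the result for $\Psi$ is $\gamma_n$, whatever the channel $\Lambda$.

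The output modes enter the couplings only through a final factor $e^{i\hat y\hat q}$, where
$$\hat y=(\hat N_{\rm out}-m\mathcal N(\phi))/\sqrt n .$$
The vectors $\phi_l$ occupy disjoint sets of sectors, so cross terms vanish when the output modes are traced out. The result for $\Xi$ is therefore
$$\omega=\sum_l\int\pi_{n,l}(dy)\,e^{iy\hat q}\omega_le^{-iy\hat q},\qquad\omega_l\ge0,\qquad\sum_l{\rm tr}\,\omega_l=1, \tag{19}$$
where $\pi_{n,l}$ is the spectral measure of $\hat y$ in the vector $\phi_l$.

Let $\gamma'=\gamma(a',b')$ be given by Lemma 2. We use monotonicity of fidelity, the Powers–Størmer inequality $\|\sqrt\alpha-\sqrt\beta\|_2^2\le\|\alpha-\beta\|_1$, and Hölder's inequality in the form of Alberti's bound [22]. They give
$$|\langle\Xi|\Psi\rangle|\le\|\sqrt{\gamma_n}\sqrt\omega\|_1\le\sqrt{{\rm tr}(\gamma\gamma'^{-1})\,{\rm tr}(\gamma'\omega)}+\|\gamma_n-\gamma\|_1^{1/2}. \tag{20}$$
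By (19),
$${\rm tr}(\gamma'\omega)\le\max_l\Big\|\int\pi_{n,l}(dy)\,e^{-iy\hat q}\gamma'e^{iy\hat q}\Big\| . \tag{21}$$
The right side of (21) and the last term of (20) do not depend on $\Lambda$.

**Step 3: the limit.** The Fourier transform of $\pi_{n,l}$ at $t$ is
$$\frac1d\sum_{j=0}^{d-1}e^{-2\pi ijl/d}\,e^{-itm\mathcal N(\phi)/\sqrt n}\,\langle\phi|e^{i(t/\sqrt n+2\pi j/d)\hat N}|\phi\rangle^m .$$
If $\nu$ does not divide $j$, then $|\langle\phi|U_{2\pi j/d}|\phi\rangle|<1$, and the summand tends to zero. Each of the other $d/\nu$ summands equals $e^{-wt^2/2}+o(1)$ times a phase that does not depend on $t$.

By Lévy's continuity theorem, every subsequence of $\pi_{n,l}$ thus has a further subsequence that converges weakly to $c$ times the centered normal law of variance $w$, for some $0\le c\le1/\nu$. The integrand in (21) is bounded and norm-continuous in $y$. Along such a subsequence, the integral therefore converges in norm to $c\,\gamma(a',b'+w)$.

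Combining (20), (21), Lemma 2 and (17), we obtain
$$\limsup_nF_n^{\rm cov}(R)\le\frac2\nu\left[s+\sqrt{1+\frac{w(1-s^2)}{(1-s^2)J_s+2\delta}}\right]^{-1}.$$
Let $\delta\to0$ and take the infimum over $s$. The endpoint $s=0$ is included by continuity. ∎

## Appendix D. Proof of Proposition 2

Write $D=D_n$, $H_1=H(\rho_{\rm diag})$ and $H_2=H(\rho)$. Choose $\delta>0$ such that $\log D\le n(H_1-H_2-3\delta)$ for large $n$. Expand a purification as
$$\Omega^{\otimes n}=\sum_x|x\rangle\otimes v_x .$$
By the weak law of large numbers, the set $\mathcal T$ of all $x$ with $\|v_x\|^2\le2^{-n(H_1-\delta)}$ and $|x|<n^2$ has probability tending to 1. Likewise, there is a projection $P_E$ on $E^n$ of rank at most $2^{n(H_2+\delta)}$ whose probability tends to 1. Hence
$$\Omega'=\sum_{x\in\mathcal T}|x\rangle\otimes P_Ev_x\quad\text{satisfies}\quad\|\Omega'-\Omega^{\otimes n}\|\to0 .$$

**Step 1: hashing within each sector.** For a function $h$ from Fock states to $\mathbb Z_D$, let $\Pi_z$ project onto the span of $h^{-1}(z)$. Let $\sigma_{k,z}$ and $\sigma_k$ be the reduced operators on $E^n$ of the vectors $Q_k\Pi_z\Omega'$ and $Q_k\Omega'$.

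Choose the values $h(x)$ independently and uniformly. Then $\sigma_{k,z}$ is a sum of independent terms, with mean $\sigma_k/D$. Adding the variances gives
$$\mathbb E\sum_{k,z}\|\sigma_{k,z}-\sigma_k/D\|_2^2\le\sum_{x\in\mathcal T}\|P_Ev_x\|^4\le2^{-n(H_1-\delta)}.$$
There are at most $n^2D$ nonzero terms on the left, each supported on the range of $P_E$. By the Cauchy–Schwarz inequality, some $h$ satisfies
$$\epsilon_n:=\sum_{k,z}\|\sigma_{k,z}-\sigma_k/D\|_1\le\big(n^2D\,2^{-n(H_1-H_2-2\delta)}\big)^{1/2}\to0 .$$

Each sector is finite-dimensional. Uhlmann's theorem and the Powers–Størmer inequality provide a unitary $O_{k,z}$ on the $k$-particle sector such that
$$\|O_{k,z}Q_k\Pi_z\Omega'-D^{-1/2}Q_k\Omega'\|^2\le\|\sigma_{k,z}-\sigma_k/D\|_1 .$$
Put $O_z=\oplus_kO_{k,z}$, which commutes with $\hat N$. Define the isometry $B=\sum_z|z\rangle\otimes O_z\Pi_z$ and the vector $|+\rangle=D^{-1/2}\sum_z|z\rangle$. Summing over $k$ and $z$ gives $\|B\Omega'-|+\rangle\otimes\Omega'\|^2\le\epsilon_n$. Therefore
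$$\big\|B\rho^{\otimes n}B^*-|+\rangle\langle+|\otimes\rho^{\otimes n}\big\|_1\to0 . \tag{22}$$

**Step 2: the free channel.** Label the output Fock states by $y_z$, $z\in\mathbb Z_D$. Let $L_\beta$ be nonzero homogeneous Kraus operators of $\Lambda_n$. For $t\in\mathbb Z_D$, define
$$\widetilde K_{\beta,t}=\sum_z\langle z|\otimes|y_{z+t}\rangle\langle y_{z+t}|L_\beta,$$
$$K_{\beta,t}=\widetilde K_{\beta,t}B=\sum_z|y_{z+t}\rangle\langle y_{z+t}|L_\beta O_z\Pi_z .$$
Since the $|y_z\rangle$ are orthonormal and their span contains the range of each $L_\beta$,
$$\sum_{\beta,t}\widetilde K_{\beta,t}^*\widetilde K_{\beta,t}=\sum_z|z\rangle\langle z|\otimes\sum_\beta L_\beta^*L_\beta=1 .$$
The operators $K_{\beta,t}$ therefore define a channel $\Lambda'_n$.

Each $K_{\beta,t}$ maps $|x\rangle$ to a multiple of $|y_{h(x)+t}\rangle$, so it is incoherent. It is homogeneous with the same degree as $L_\beta$, and this degree is at most $\max_z|y_z|$. Thus $\Lambda'_n$ is free, and it is reservoir-free if the $L_\beta$ have degrees at most 0.

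Finally, $\widetilde K_{\beta,t}(|+\rangle\otimes\psi)=D^{-1/2}L_\beta\psi$ for every vector $\psi$. The channel with Kraus operators $\widetilde K_{\beta,t}$ therefore maps $|+\rangle\langle+|\otimes\rho^{\otimes n}$ exactly to $\Lambda_n(\rho^{\otimes n})$. The proposition follows from (22). ∎

## Appendix E. Proof of Proposition 1(ii) and (iii)

**Below the entropy threshold.** Suppose $R\,C^A(\phi)<C^A(\rho)$, and take $\delta>0$ small. There is a set $\mathcal Y$ of at most $2^{m(C^A(\phi)+\delta)}$ Fock states, including the vacuum, whose projection $P_{\mathcal Y}$ satisfies $\|P_{\mathcal Y}\phi^{\otimes m}\|\to1$.

Follow an asymptotically optimal covariant channel by the covariant channel with Kraus operators $P_{\mathcal Y}$ and $|{\rm VAC}\rangle\langle y|$, $y\notin\mathcal Y$. The fidelity decreases by at most $o(1)$, and Proposition 2 applies to the composition. Together with $F_n\le F_n^{\rm cov}$ and part (i), this proves $F_n(R)\to f(R)$.

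**Above the entropy threshold.** Suppose $R\,C^A(\phi)>C^A(\rho)$, and define $H_1,H_2$ as in Appendix D. Let $P_1$ be a Fock-diagonal projection of rank at most $2^{n(H_1+\delta)}$ whose probability in $\rho^{\otimes n}$ tends to 1. Let $P_2$ be the spectral projection of $\rho^{\otimes n}$ onto eigenvalues at most $2^{-n(H_2-\delta)}$. Then $\tilde\rho=P_1P_2\rho^{\otimes n}P_2P_1$ satisfies
$$\|\tilde\rho-\rho^{\otimes n}\|_1\to0,\qquad\tilde\rho\le2^{-n(H_2-\delta)}P_1 .$$
Obtain $\tilde\phi$ from $\phi^{\otimes m}$ by deleting the Fock components of probability greater than $2^{-m(C^A(\phi)-\delta)}$. Then $\|\tilde\phi-\phi^{\otimes m}\|\to0$.

For any free $\Lambda$, the operator $\Lambda(P_1)$ is Fock-diagonal and has trace ${\rm tr}\,P_1$. Consequently
$$\langle\tilde\phi|\Lambda(\tilde\rho)|\tilde\phi\rangle\le2^{\,n(C^A(\rho)+2\delta)-m(C^A(\phi)-\delta)},$$
which tends to 0 for small $\delta$. This proves (ii). Since $F_n^0\le F_n$, the upper bounds also apply to $F^0_n$.

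**Without a reservoir.** Suppose that $R\,\mathcal N(\phi)<c<\mathcal N(\rho)$ and that $R$ is below the entropy threshold. By the law of large numbers, $\mathcal Y$ can be restricted to states with $|y|\le cn$. We can also precede the covariant channel by the test $\hat N\ge cn$, and output the vacuum if the test fails. The test succeeds with probability tending to 1, so the fidelity changes by $o(1)$. Every nonzero Kraus operator now has degree at most 0, and Proposition 2 gives reservoir-free channels with limiting fidelity $f(R)$.

If instead $R\,\mathcal N(\phi)>c>\mathcal N(\rho)$, the output of any reservoir-free channel has at most $cn$ particles with probability tending to 1, uniformly over channels. The target has more than $cn$ particles with probability tending to 1. Hence $F_n^0(R)\to0$. ∎
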